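\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\calf}{\mathcal F}
\newcommand{\cals}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}

\title{Pro-characteristic ideals of Selmer groups via the ascending chain condition}
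\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calf/F$ be a $\Z_p^{\N}$-extension of a global function field of characteristic $p$, totally ramified at finitely many places and unramified elsewhere, and let $A/F$ be an abelian variety with good ordinary or split multiplicative reduction at those places. Bandini, Bars and Longhi showed that the characteristic ideals of the dual Selmer groups of $A$ along a tower of $\Z_p^d$-subextensions are eventually compatible, and so have a limit. We give a short proof which uses no arithmetic duality theorem. A control argument provides one divisibility at each step of the tower, and the ascending chain condition in a single noetherian Iwasawa algebra turns almost all of them into equalities.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be an abelian variety of dimension $g$ over a global function field $F$ of characteristic $p$. Consider a Galois extension $\calf/F$ with group $\G\simeq\Z_p^\N$ in which only finitely many places ramify. By a \emph{subextension} we always mean a field between $F$ and $\calf$. For a finite subextension $E$, the \emph{Selmer group} is
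\[ \Sel(E):=\Ker\Big\{H^1(E,A[p^\infty])\longrightarrow\prod_u H^1(E_u,A)\Big\}, \]
where the cohomology is flat cohomology and $E_u$ runs over the completions of $E$. For an arbitrary subextension $L$, we let $\Sel(L)$ be the direct limit over the finite $E\subseteq L$. Its Pontrjagin dual $\cals(L)$ is a compact module over $\La(L):=\Z_p[[\Gal(L/F)]]$. We put $\La:=\La(\calf)$.

We say that $L$ has \emph{rank} $r$ if $\Gal(L/F)\simeq\Z_p^r$. Then $\La(L)\simeq\Z_p[[t_1,\dots,t_r]]$ is a noetherian local unique factorization domain. When $\cals(L)$ is finitely generated and torsion, its \emph{characteristic ideal} is
\[ \Ch(L):=\prod_{\operatorname{ht}\mathfrak p=1}\mathfrak p^{\,\operatorname{length}\cals(L)_{\mathfrak p}}, \]
and we set $\Ch(L):=0$ when $\cals(L)$ is not torsion.

Choose a topological $\Z_p$-basis $\gamma_1,\gamma_2,\dots$ of $\G$. The elements $\gamma_i$ with $i>d$ fix a subextension $\calf_d$ of rank $d$, and $\calf=\bigcup_d\calf_d$. Write $\pi_d:\La\to\La(\calf_d)$ and $\pi^d_{d-1}:\La(\calf_d)\to\La(\calf_{d-1})$ for the projections. To state a Main Conjecture over the non-noetherian ring $\La$, one would like to pass to the limit on the ideals $\Ch(\calf_d)$. Bandini, Bars and Longhi \cite{BBL3} did so in the following setting, which we keep throughout.

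\begin{ass}\label{Ass}
If a place $v$ ramifies in $\calf/F$, then it is totally ramified, and $A$ has good ordinary or split multiplicative reduction at $v$.
\end{ass}

\noindent The condition on the reduction comes from \cite[Theorem 2.1]{BBL3}, where it ensures that the characteristic ideals are defined. We impose nothing at the unramified places, and we do not assume that any $\cals(\calf_d)$ is torsion. Our aim is a new proof of the following result (see Theorems \ref{Descent} and \ref{Limit}).

\begin{thm}\label{Main}
Under Assumption \ref{Ass}, each $\cals(\calf_d)$ is finitely generated over $\La(\calf_d)$, and
\[ \pi^d_{d-1}(\Ch(\calf_d))=\Ch(\calf_{d-1})\qquad\text{for all } d\gg0. \]
Hence the \emph{pro-characteristic ideal}
\[ \widetilde{\Ch}_\La(\cals(\calf)):=\varprojlim_{d\gg0}\ \pi_d^{-1}(\Ch(\calf_d)) \]
is well defined. It is principal and does not depend on the basis of $\G$.
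\end{thm}

\noindent This contains \cite[Theorem 1.2]{BBL3}. The formula there allows an extra factor $p^\nu$ when some place of bad reduction splits completely in $\calf$; we obtain $\nu=0$ in all cases.

The proof in \cite{BBL3} starts from a descent formula of \cite{BBL2}, whose error term is the characteristic ideal of the $\Gal(\calf_d/\calf_{d-1})$-invariants of $\cals(\calf_d)$. The main work is to show that this module is pseudo-null. That step uses a vanishing theorem for flat $H^2$, local duality and the generalized Cassels--Tate sequence of \cite{GAT}. It follows the methods of Tan, whose specialization formula \cite[Theorem 1]{Tan2} also yields the equality in Theorem \ref{Main}. More recently, characteristic ideals of finitely presented $\La$-modules have been studied in \cite{BDL}, and Fitting ideals of inverse limits in \cite{PY}.

We use none of these results, and the invariants of $\cals(\calf_d)$ play no role. In Section \ref{SecControl} we prove a control statement from Hilbert's Theorem 90 and the Hochschild--Serre sequence. It includes finite generation, which \cite{BBL3} quotes from \cite{Tan1}. In Section \ref{SecDescent} we deduce, with Fitting ideals, that $\Ch(\calf_{d-1})\subseteq\pi^d_{d-1}(\Ch(\calf_d))$ for large $d$. This is the opposite of the inclusion needed to form the limit. However, it says that the images of the $\Ch(\calf_d)$ in one fixed noetherian ring $\La(\calf_e)$ increase with $d$, and this forces equality for $d\gg0$.

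Several ingredients are borrowed. Section \ref{SecControl} is a variant of Mazur's control argument \cite{Ma}, developed in characteristic $p$ in \cite{BL,Tan1}, and our treatment of the formal group follows Lubin and Rosen \cite{LR}. Fitting ideals of these Selmer duals were already used in \cite{BL,BBL1}. Testing for a unit after specialization is a familiar device (see \cite[Section 1.5]{Tan2}). The stabilization is in the spirit of Cashwell and Everett's work on factorization of power series in infinitely many variables \cite{CE}. Comparing two extensions through a common finite layer, as in Theorem \ref{Limit}, goes back to Greenberg \cite{Gr}.

\section{Control for Selmer groups}\label{SecControl}
We need the following classical facts. Let $v$ be a place of $F$ and $k:=F_v$. Let $k^{ur}$ be the maximal unramified extension of $k$, and $\breve k$ its completion.
\begin{itemize}
\item[(F1)] The group $\Sel(F)[p]$ is finite (the Mordell--Weil theorem together with \cite{Mi1}).
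\item[(F2)] Let $\Phi_v$ be the group of geometric components of the special fibre of the N\'eron model of $A$ at $v$. For $K/k$ finite and unramified, $H^1(k^{ur}/K,A(k^{ur}))\simeq H^1(k^{ur}/K,\Phi_v)$ (\cite[Proposition I.3.8]{Mi2}). In particular this group has order at most $c_v:=|\Phi_v|$.
\item[(F3)] If the reduction at $v$ is split multiplicative, then $A(K)\simeq(K^\times)^g/Q$ equivariantly for each finite Galois $K/k$. Here $Q\subset(k^\times)^g$ is a subgroup which the valuation maps isomorphically onto a subgroup of finite index of $\Z^g$ (\cite[Section 1]{BoL}).
\item[(F4)] If the reduction at $v$ is good ordinary, then the formal group $\widehat A$ becomes isomorphic to $\widehat{\mathbb G}_m^g$ over the ring of integers of $\breve k$ (\cite[Section 4]{Ma}, \cite{LR}).
\end{itemize}

For a $p$-primary torsion abelian group $M$, put $\rk M:=\dim_{\F_p}M[p]$. When finite, this is the minimal number of generators of the dual $\Z_p$-module. So it does not increase on passing to subquotients, and it is subadditive in extensions.

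\begin{lem}\label{Local}
Let $v$ ramify in $\calf/F$, let $E\subseteq E'$ be finite subextensions and put $G:=\Gal(E'/E)$. There is an exact sequence of $\G$-modules
\[ 0\longrightarrow U\longrightarrow A(E'_v)\longrightarrow B\longrightarrow 0 \]
such that $U$ has no $p$-torsion, $B$ is finite, $\G$ acts trivially on $B$ and on $H^1(G,U)$, and both $\rk B[p^\infty]$ and $\rk H^1(G,U)$ are at most $g$.
\end{lem}

\begin{proof}
Put $k:=F_v$, $K:=E_v$ and $K':=E'_v$. These fields have the same residue field $\kappa$, and $\Gal(K'/k)=\Gal(E'/F)$. Since $\mathcal O_{K'}^\times=\kappa^\times\times(1+\fm_{K'})$, the group $H^1(G,1+\fm_{K'})$ is a direct factor of $H^1(G,\mathcal O_{K'}^\times)$. By Hilbert 90, the latter is a quotient of the value group $\Z$. Therefore
\begin{equation}\label{H90}
H^1(G,1+\fm_{K'})\ \text{ is cyclic, with trivial action of }\G.
\end{equation}
Moreover $1+\fm_{K'}$ has no $p$-torsion, because the characteristic is $p$. Both statements hold, with the same proof, for the field $\breve K':=K'\otimes_k\breve k$ in place of $K'$.

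In the split multiplicative case, (F3) lets us take $U:=(1+\fm_{K'})^g$. Then $B$ is a finite quotient of $(K'^\times/(1+\fm_{K'}))^g\simeq(\kappa^\times\times\Z)^g$. The action on this group is trivial: for $x\in K'^\times$, the map $\gamma\mapsto\gamma x/x \bmod \fm_{K'}$ is a homomorphism from the $p$-group $\Gal(K'/k)$ to $\kappa^\times$.

In the good ordinary case, take $U:=\widehat A(\fm_{K'})$ and let $B$ be the group of $\kappa$-points of the reduction. The claims on $B$ are clear. Let $\varphi$ be the Frobenius of $\breve k/k$, acting on the second factor of $\breve K'$. The sequence of $\G$-modules
\[ 0\longrightarrow U\longrightarrow\widehat A(\fm_{\breve K'})\xrightarrow{\ \varphi-1\ }\widehat A(\fm_{\breve K'})\longrightarrow0 \]
is exact. Indeed $\breve K'$ is complete, and on each quotient $\widehat A(\fm_{\breve K'}^i)/\widehat A(\fm_{\breve K'}^{i+1})\simeq\overline\kappa^{\,g}$ the map $\varphi-1$ is given in each coordinate by the surjection $x\mapsto x^{|\kappa|}-x$. Taking $G$-invariants gives the analogous sequence for $K$, which is exact as well. So $H^1(G,U)$ injects into $H^1(G,\widehat A(\fm_{\breve K'}))$. By (F4), the $\G$-module $\widehat A(\fm_{\breve K'})$ is isomorphic to $(1+\fm_{\breve K'})^g$, and the claims on $U$ follow from the first paragraph.
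\end{proof}

Let $\Sigma$ be the finite set of places of bad reduction which are unramified, but not completely split, in $\calf/F$. Each $v\in\Sigma$ has a Frobenius element $\sigma_v\neq1$ in $\G$. Let $I\subset\La$ be the ideal generated by all $\gamma-1$ with $\gamma\in\G$, and put
\[ \fa:=I^3\prod_{v\in\Sigma}(p,\sigma_v-1)^{c_v}\subset\La. \]
This ideal is stable under $\gamma\mapsto\gamma^{-1}$, so it kills a module if and only if it kills its dual.

\begin{prop}\label{Control}\
\begin{itemize}
\item[{\bf 1.}] For all subextensions $E\subseteq L$, the restriction $\Sel(E)\to\Sel(L)^{\Gal(L/E)}$ is injective and its cokernel is killed by $\fa$.
\item[{\bf 2.}] For every $r$ there is an integer $n(r)$ such that $\cals(L)$ is generated by $n(r)$ elements over $\La(L)$ whenever $L$ has rank at most $r$.
\end{itemize}
\end{prop}

\begin{proof}
First let $E\subseteq E'$ be finite subextensions, and put $G:=\Gal(E'/E)$ and $T:=A(E')[p^\infty]$. Some place $v_0$ ramifies in $\calf/F$, because by class field theory an everywhere unramified abelian extension of $F$ has a topologically finitely generated Galois group. Lemma \ref{Local} at $v_0$ gives an injection $T\hookrightarrow B$. So $\G$ acts trivially on $T$, and $T=A(F)[p^\infty]$ is a finite group independent of $E'$. The Hochschild--Serre sequence reads
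\begin{equation}\label{HS}
0\longrightarrow\Hom(G,T)\longrightarrow H^1(E,A[p^\infty])\xrightarrow{\ \res\ }H^1(E',A[p^\infty])^G\longrightarrow H^2(G,T).
\end{equation}
For a place $u$ of $E$, choose a place $w\mid u$ of $E'$ and put
\[ H_u:=\Ker\{H^1(E_u,A)\to H^1(E'_w,A)\}=H^1(E'_w/E_u,A(E'_w)). \]
For $u\mid v_0$, the composition $\Hom(G,T)\to H_u\to\Hom(G,B)$ is injective. So no nonzero element of $\Hom(G,T)$ satisfies the local condition at $u$, and $\res$ is injective on $\Sel(E)$.

Let $C:=\Sel(E')^G/\res(\Sel(E))$ and $W:=\res^{-1}(\Sel(E')^G)$. By \eqref{HS} and the definition of the Selmer group, we have an exact sequence and an injection of $\La$-modules
\begin{equation}\label{Coker}
W/\Sel(E)\longrightarrow C\longrightarrow H^2(G,T),\qquad W/\Sel(E)\hookrightarrow\prod_uH_u.
\end{equation}
The ideal $I$ kills $H^2(G,T)$, since $\G$ is abelian and acts trivially on $T$. There are three cases for $H_u$, according to the place $v$ of $F$ below $u$.
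\begin{itemize}
\item If $v$ is ramified, Lemma \ref{Local} gives an exact sequence $H^1(G,U)\to H_u\to\Hom(G,B)$. So $I^2$ kills $H_u$, and $\rk H_u\leqslant g+g\rk G$.
\item If $v\in\Sigma$, then $H_u$ is a $p$-group of order at most $c_v$ by (F2). It is a module over the local ring $\Z_p[\Gal(E_u/F_v)]$, whose maximal ideal is $(p,\sigma_v-1)$. So $(p,\sigma_v-1)^{c_v}$ kills $H_u$.
\item Otherwise $v$ splits completely, or is unramified with $c_v=1$. Then $H_u=0$.
\end{itemize}
Hence $\fa C=0$. For arbitrary $E\subseteq L$, apply this to the pairs $E\cap E'\subseteq E'$ and take the direct limit over the finite $E'\subseteq L$. This proves {\bf 1}.

Now let $L$ have rank at most $r$, and take $E=F$ and $E'\subseteq L$ finite. Then $\rk G\leqslant r$. The K\"unneth formula gives $\rk H^2(G,\Z/p)\leqslant r^2$, so $|H^2(G,T)|\leqslant|T|^{r^2}$. By \eqref{Coker} and the list above, $\rk C$ is bounded in terms of $r$. By (F1), so is $\rk\Sel(E')^\G$. Passing to the limit gives $\rk\Sel(L)^\G\leqslant n(r)$ for some $n(r)$ independent of $L$. The quotient of $\cals(L)$ by the maximal ideal of $\La(L)$ is dual to $\Sel(L)^\G[p]$, so {\bf 2} follows from Nakayama's lemma for compact modules.
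\end{proof}

\section{$\Z_p$-descent and the pro-characteristic ideal}\label{SecDescent}
For subextensions $E\subseteq L$, we write $x_E$ for the image in $\La(E)$ of an element or an ideal $x$ of $\La(L)$. Let $\Fitt(E)\subseteq\La(E)$ be the Fitting ideal of $\cals(E)$. Recall that the Fitting ideal of a module with $n$ generators is generated by the $n\times n$ determinants of relations among them, and that it commutes with base change.

If $L$ has finite rank, let $f_L$ be a generator of $\Ch(L)$. Localizing at the primes of height at most one shows that
\begin{equation}\label{gcd}
f_L\ \text{ is a greatest common divisor of the elements of }\Fitt(L).
\end{equation}
This includes the non-torsion case, in which $\Fitt(L)=0$.

\begin{lem}\label{Fitting}
If $L$ has rank at most $r$ and $E\subseteq L$ is any subextension, then
\[ \fa^{n(r)}\Fitt(E)\subseteq\Fitt(L)_E\subseteq\Fitt(E). \]
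\end{lem}

\begin{proof}
Dualizing Proposition \ref{Control} gives a surjection $\cals(L)\otimes_{\La(L)}\La(E)\to\cals(E)$ whose kernel is killed by $\fa$. Choose $n(r)$ generators of the first module. Let $R\subseteq\La(E)^{n(r)}$ be their module of relations, and $R'$ that of their images in $\cals(E)$. Then $\fa R'\subseteq R\subseteq R'$, and we take determinants.
\end{proof}

Call a subextension $L$ \emph{admissible} if it has finite rank at least $2$ and no $v\in\Sigma$ splits completely in $L$. Since $\Sigma$ is finite, $\calf_d$ is admissible for $d\gg0$. A subextension of finite rank which contains an admissible one is admissible.

\begin{lem}\label{Divide}
Let $L$ be admissible.
\begin{itemize}
\item[{\bf 1.}] If $h\in\La(L)$ and $\fa^n\Fitt(L)\subseteq(h)$ for some $n$, then $h$ divides $f_L$.
\item[{\bf 2.}] If $L'\supseteq L$ has finite rank, then $(f_{L'})_L$ divides $f_L$.
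\end{itemize}
\end{lem}

\begin{proof}
The ideal $I_L$ has height at least $2$. So does $(p,\sigma_v-1)_L$ for $v\in\Sigma$, because $\sigma_v-1$ is nonzero in $\F_p[[\Gal(L/F)]]$. Thus no prime element of $\La(L)$ divides all of $\fa_L^n$, and {\bf 1} follows from \eqref{gcd}. For {\bf 2}, Lemma \ref{Fitting} and \eqref{gcd} give
$\fa^n\Fitt(L)\subseteq\Fitt(L')_L\subseteq((f_{L'})_L)$ for some $n$, so {\bf 1} applies.
\end{proof}

This divisibility is all that the descent formula requires.

\begin{thm}\label{Descent}
For all $d\gg0$ we have $\pi^d_{d-1}(\Ch(\calf_d))=\Ch(\calf_{d-1})$.
\end{thm}

\begin{proof}
Put $f_d:=f_{\calf_d}$. The claim is clear if $f_d=0$ for all $d\gg0$. Otherwise choose $e$ such that $\calf_e$ is admissible and $f_e\neq0$. For $d>e$, Lemma \ref{Divide} gives
\[ f_{d-1}=u_d\cdot\pi^d_{d-1}(f_d)\qquad\text{with }u_d\in\La(\calf_{d-1}). \]
Denote images in $\La(\calf_e)$ by a bar. Then $\bar f_{d-1}=\bar u_d\bar f_d$, so
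\[ 0\neq(\bar f_e)\subseteq(\bar f_{e+1})\subseteq(\bar f_{e+2})\subseteq\cdots . \]
Since $\La(\calf_e)$ is a noetherian domain, this chain becomes stationary and $\bar u_d$ is a unit for $d\gg0$. As $\La(\calf_{d-1})\to\La(\calf_e)$ is a surjection of local rings, $u_d$ is then a unit too.
\end{proof}

Now fix $e$ such that $\calf_e$ is admissible and Theorem \ref{Descent} holds for all $d>e$. The ideals $\pi_d^{-1}(\Ch(\calf_d))$ with $d\geqslant e$ form a decreasing chain. So their inverse limit $\widetilde{\Ch}_\La(\cals(\calf))$ is defined, and equals their intersection. Units lift along $\pi^d_{d-1}$, so we can rescale the generators one after the other to get $\pi^d_{d-1}(f_d)=f_{d-1}$ for $d>e$. They then define an element
\[ \theta\in\La=\varprojlim_d\La(\calf_d),\qquad\pi_d(\theta)=f_d\quad\text{for }d\geqslant e. \]
The next statement completes the proof of Theorem \ref{Main}.

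\begin{thm}\label{Limit}
We have $\widetilde{\Ch}_\La(\cals(\calf))=(\theta)$, and $\theta_L$ divides $f_L$ for every admissible $L$. The ideal $(\theta)$ does not depend on the basis of $\G$.
\end{thm}

\begin{proof}
Divisibility can be tested on finite layers: for any subextension $L$ and $x,y\in\La(L)$,
\begin{equation}\label{Compact}
x_E\mid y_E\ \text{ for all finite }E\subseteq L\quad\Longrightarrow\quad x\mid y.
\end{equation}
Indeed, the sets $\{z\in\La(L):x_Ez_E=y_E\}$ form a filtered family of nonempty compact sets, so they have a common point. Every finite subextension lies in $\calf_d$ for $d\gg0$, and so \eqref{Compact} gives the first assertion.

Let $L$ be admissible of rank $r$, put $n:=n(r+e)$, and let $E\subseteq L$ be finite. Choose $d\geqslant e$ with $E\subseteq\calf_d$. The group $\Gal(E/F)$ is a product of $r$ cyclic $p$-groups, and every homomorphism $\Z_p^d\to\Z/p^m$ lifts to $\Z_p$. So $E$ lies in a subextension of $\calf_d$ of rank at most $r$. Let $L'\subseteq\calf_d$ be its compositum with $\calf_e$. Then $L'$ is admissible of rank at most $r+e$, and $\theta_{L'}=(f_d)_{L'}$ divides $f_{L'}$ by Lemma \ref{Divide}. Applying Lemma \ref{Fitting} to $L$ and to $L'$, we find
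\[ (\fa^n\Fitt(L))_E\subseteq\fa^n\Fitt(E)\subseteq\Fitt(L')_E\subseteq(\theta_E). \]
Since $n$ does not depend on $E$, \eqref{Compact} yields $\fa^n\Fitt(L)\subseteq(\theta_L)$. Hence $\theta_L\mid f_L$ by Lemma \ref{Divide}.

Finally, let the fields $\calf'_d$ and the element $\theta'$ come from another basis. Taking $L=\calf'_d$ shows that $\theta_{\calf'_d}\mid\theta'_{\calf'_d}$ for all $d\gg0$. So $\theta\mid\theta'$ by \eqref{Compact}, and $\theta'\mid\theta$ by symmetry.
\end{proof}

\begin{rems}\
\begin{itemize}
\item[{\bf 1.}] After enlarging $e$, we have $\Ch(L)=(\theta_L)$ for \emph{every} $L\supseteq\calf_e$ of finite rank. To see this, write $f_L=u\theta_L$. If $\theta=0$ we are done. Otherwise choose $e$ with $f_e\neq0$. Then $u_{\calf_e}f_e=(f_L)_{\calf_e}$ divides $f_e$ by Lemma \ref{Divide}, so $u$ is a unit. Thus the descent formula holds for any two nested subextensions of finite rank containing $\calf_e$.
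\item[{\bf 2.}] The argument applies to every basis of $\G$, but the bound implicit in ``$d\gg0$'' depends on the basis and is not effective. To descend to a prescribed $\Z_p^{d-1}$-subextension that need not contain $\calf_e$, one still needs the duality methods of \cite{Tan2} and \cite[Section 3]{BBL3}.
\item[{\bf 3.}] Any compatible system of generators of the ideals $\Ch(\calf_d)$ can serve as $\theta$. For a constant ordinary abelian variety, the $p$-adic $L$-functions of \cite{LLTT} form such a system. This is how the non-noetherian Main Conjecture is obtained in \cite[Theorem 3.7]{BBL3}.
\end{itemize}
\end{rems}

\end{document}
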